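\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\multiset}[1]{\Lbag #1\Rbag}
\newcommand{\preset}[1]{{}^\bullet #1}
\newcommand{\postset}[1]{#1^\bullet}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\prestar}{\mathit{pre}^*}
\newcommand{\last}{\mathit{last}}
\newcommand{\lab}{\mathit{lab}}
\newcommand{\fate}{\mathit{fate}}
\newcommand{\ch}{\mathit{ch}}
\newcommand{\row}{\mathit{row}}
\newcommand{\col}{\mathit{col}}
\newcommand{\cmd}[1]{\mathsf{#1}}

\title{Sharp Shortening Theorems for\\ Immediate Observation Petri Nets}
\author{Claude}
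\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Raskin, Weil-Kennedy and Esparza proved that if a marking with $m$ tokens is reachable in a branching immediate observation (BIO) net with $n$ places, then it is reachable by a firing sequence of accelerated length at most $2^n(m+1)^n(n+1)^n$. We lower this bound to $\sqrt n\,(m+n)\,4^n$, and their bound for nets without branching (IO nets) from $(n^3+1)^n$ to $n^{5/2}4^n$. We then construct BIO nets that need accelerated length $m\cdot 4^{n-O(\sqrt n)}$ and IO nets that need $4^{n-O(\sqrt n)}$. Hence the worst case is $m\cdot(4+o(1))^n$ for BIO nets, uniformly in $m\ge 1$, and $(4+o(1))^n$ for IO nets. We also give upper and lower bounds, matching in the same sense, on the size of the intermediate markings.
\end{abstract}

\section{Introduction}

In an immediate observation Petri net (IO net), a transition moves a single token, and may do so whenever some other token lies in a prescribed place. These nets were introduced by Esparza, Raskin and Weil-Kennedy \cite{ERW19} to analyze the immediate observation population protocols of Angluin \textit{et al.} \cite{AAER07}. In a branching IO net (BIO net) the token is replaced by an arbitrary multiset of tokens, possibly the empty one.

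The analysis of BIO nets by Raskin, Weil-Kennedy and Esparza \cite{RWE20} rests on a bound on the \emph{accelerated length} of firing sequences, which is the number of blocks of equal consecutive transitions. Their main result, the BIO Shortening Theorem, says that in a net with $n$ places a reachable marking with $m$ tokens can be reached with accelerated length at most $2^n(m+1)^n(n+1)^n$, whatever the initial marking. It also bounds the size of the markings on the way. For IO nets they give the bound $(n^3+1)^n$. Flatness of both classes, and the membership of BIO reachability in \textsf{PSPACE}, follow from these bounds.

Later work has treated tractable restrictions of IO nets \cite{RW20}, structural liveness \cite{JV22} and hyperproperties \cite{WWGS24}; see also the thesis \cite{WK23}, and \cite{EJRW21} for shortening in the delayed observation model. We know of no published improvement of the two bounds. As for lower bounds, the simulation of Turing machines in \cite{ERW19} gives exponentially long sequences, but it keeps at most one token in each place and so cannot exceed $2^n$.

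In this paper we determine the worst case up to a factor that is subexponential in $n$ and independent of the markings.
\begin{itemize}
\item For BIO nets, accelerated length $\sqrt n\,(m+n)\,4^n$ always suffices, and $m\cdot 4^{n-O(\sqrt n)}$ may be necessary. So the degree in $m$ drops from $n$ to $1$, the factor $n^{n}$ disappears, and the base of the remaining exponential is exactly $4$.
\item For IO nets the corresponding bounds are $n^{5/2}4^n$ and $4^{n-O(\sqrt n)}$.
\item If the initial marking has $m'$ tokens and transitions create up to $d\ge2$ tokens, then the intermediate markings need size $(m'+m\,4^{n\pm O(\sqrt n)})\,d^{\,n\pm O(\sqrt n)}$ in the worst case.
\end{itemize}

The constant $4$ comes from the number $\binom{2n-1}{n}$ of ways to put $n$ tokens into $n$ places. For the upper bounds we rearrange a firing sequence into $O(n(m+n))$ phases, in each of which all but $n$ of the relevant tokens can be regarded as standing still. For the lower bounds we build a counter whose values are such distributions of almost $n$ tokens.

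Sections \ref{sec:prelim} and \ref{sec:nets} fix notation and recall the two classes of nets. Section \ref{sec:theorems} states our results and their consequences for flatness. The upper bounds are proved in Section \ref{sec:upper}, the lower bound for IO nets in Section \ref{sec:lower-io}, and the lower bounds for BIO nets in Section \ref{sec:lower-bio}.

\section{Preliminaries}
\label{sec:prelim}

\noindent\textbf{Multisets.}
A multiset over a finite set $E$ is a function $C\colon E\to\N$, and its size is $|C|=\sum_{e}C(e)$. Multisets are added and compared pointwise. We list their elements as in $\multiset{p,p,q}$, write $\emptyset$ for the empty multiset, and identify $p$ with $\multiset{p}$. Thus $\multiset{p,p,q}=2p+q$.

\medskip\noindent\textbf{Petri nets and reachability.}
A Petri net has a finite set $P$ of places and a finite set $T$ of transitions. Each transition $t$ comes with two multisets $\preset t$ and $\postset t$ over $P$. A marking is a multiset over $P$, whose elements are called tokens. For every marking $X$ we write $X+\preset t\trans{t}X+\postset t$, and we extend this notation to words $\sigma\in T^*$. If $M'\trans{\sigma}M$, then $\sigma$ is a firing sequence from $M'$ to $M$, and we write $M'\trans{*}M$. As in \cite{RWE20}, the primed marking is the initial one.

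\medskip\noindent\textbf{Flatness.}
A list of words $w_1,\dots,w_r\in T^*$ \emph{witnesses $\prestar$-flatness at $M$} if every $M'$ with $M'\trans{*}M$ reaches $M$ by a sequence in $w_1^*\cdots w_r^*$. It \emph{witnesses global flatness} if it does so for every $M$ (see \cite{LS05,RWE20}). The \emph{size} of the witness is the total length of its words.

\section{Immediate Observation and Branching Immediate Observation Nets}
\label{sec:nets}

\begin{definition}[\cite{ERW19,RWE20}]
For places $s,o$, possibly equal, and a multiset $D$ of places, $s\trans{o}D$ denotes a transition $t$ with $\preset t=s+o$ and $\postset t=D+o$. Its \emph{source} is $s$, it \emph{observes} $o$, and $D$ is its multiset of \emph{destinations}. A \emph{BIO net} is a net all of whose transitions have this form. It is an \emph{IO net} if $|D|=1$ for all of them.
\end{definition}

The \emph{degree} of a BIO net is the least $d\ge1$ such that $\sum_{p}\max\{\postset t(p)-\preset t(p),0\}\le d$ for all $t\in T$. This is the parameter $m_d$ of \cite{RWE20}, except that we replace the value $0$ by $1$.

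One observed token serves any number of firings. That is, if $t=s\trans{o}D$, then
\begin{equation}\label{eq:block}
X+k\,s\ \trans{t^k}\ X+k\,D\qquad\text{for all $k\ge0$ and all markings $X\ge o$.}
\end{equation}

\begin{example}\label{ex:linear}
Take places $o,p,q,c$ and the transitions $t_1=p\trans{o}q$ and $t_2=q\trans{o}\multiset{p,c}$. The only firing sequence from $o+p$ to $o+p+j\,c$ is $(t_1t_2)^j$.
\end{example}

\section{Shortening Theorems}
\label{sec:theorems}

\begin{definition}[\cite{RWE20}]
The \emph{accelerated length} $|\sigma|_a$ of $\sigma\in T^*$ is the least $r$ such that $\sigma=t_1^{k_1}\cdots t_r^{k_r}$ for some transitions $t_i$ and numbers $k_i\in\N$.
\end{definition}

For IO nets our bound depends on the number of places alone.

\begin{theorem}[IO Shortening]\label{thm:io}
If $M'\trans{*}M$ in an IO net with $n$ places, then some firing sequence $\sigma$ from $M'$ to $M$ satisfies $|\sigma|_a\le n^{5/2}\,4^n$.
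\end{theorem}

By Example \ref{ex:linear}, a bound for BIO nets has to grow at least linearly with $|M|$. Linear growth is enough.

\begin{theorem}[BIO Shortening]\label{thm:bio}
Suppose that $M'\trans{*}M$ in a BIO net with $n$ places and degree $d$. Put $m'=|M'|$, $m=|M|$ and
\[\ell=\sqrt n\,(m+n)\,4^n .\]
Then some firing sequence $\sigma$ from $M'$ to $M$ satisfies $|\sigma|_a\le\ell$ and only visits markings of size at most $(m'+\ell d)\,d^{\,n}$.
\end{theorem}

All three bounds are optimal up to a term $O(\sqrt n)$ in the exponents.

\begin{theorem}[Lower bounds]\label{thm:lower}
There are constants $c,n_0$ such that the following holds for all $n\ge n_0$, with $\nu=n-c\sqrt n$.
\begin{itemize}
\item[(a)] Some IO net with $n$ places has markings $M'\trans{*}M$ of size at most $n$ such that every firing sequence from $M'$ to $M$ has accelerated length at least $4^\nu$.
\item[(b)] For every $d\ge2$, some BIO net with $n$ places and degree $d$ has the following property. For all $m'\ge2$ and $m\ge1$ there are markings $M'\trans{*}M$ of sizes $m'$ and $m$ such that every firing sequence from $M'$ to $M$ has accelerated length at least $m\,4^\nu$ and visits a marking of size at least $(m'+m\,4^\nu)\,d^{\,\nu}$.
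\end{itemize}
\end{theorem}

\subsection{Flatness results}

Witnesses of flatness may iterate whole words, whereas accelerated length only allows the iteration of single transitions. For IO nets this extra freedom does not change the growth rate.

\begin{corollary}\label{cor:flat}
Every IO net with $n$ places has a witness of global flatness of size at most $n^{11/2}4^n$, and for some of these nets every witness has size at least $4^{n-O(\sqrt n)}$. Every BIO net with $n$ places has a witness of $\prestar$-flatness at $M$ of size at most $|T|\sqrt n\,(|M|+n)\,4^n$.
\end{corollary}
\begin{proof}
The upper bounds are derived as in \cite{RWE20}. A list of all transitions, repeated $r$ times, captures every sequence of accelerated length at most $r$. Apply Theorems \ref{thm:io} and \ref{thm:bio}, and note that an IO net has at most $n^3$ transitions once duplicates are discarded.

For the lower bound take the net and markings of Theorem \ref{thm:lower}(a), a witness $w_1,\dots,w_r$, and a firing sequence $w_1^{j_1}\cdots w_r^{j_r}$ from $M'$ to $M$. If $w_i$ leaves markings unchanged, we may take $j_i=0$. Otherwise $w_i$ decreases the number of tokens in some place, because it preserves their total number, and so $j_i\le n$. Therefore $n\sum_i|w_i|\ge4^\nu$.
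\end{proof}

\section{Shortening Theorems for IO and BIO nets}
\label{sec:upper}

We prove Theorems \ref{thm:io} and \ref{thm:bio} together, and refer to them as the IO case and the BIO case. Put
\[L=n^2\ \text{ in the IO case},\qquad L=m+n\ \text{ in the BIO case}.\]
Fix a firing sequence $t_1\cdots t_h$ from $M'$ to $M$, where $t_i=s_i\trans{o_i}D_i$. We may assume $h\ge1$. We will select at most $\sqrt n\,L\,4^n$ of the $t_i$ and give them new exponents.

The proof has three stages. First we isolate a \emph{skeleton} of at most $L$ tokens at a time, which supplies all observations. Then we reroute these tokens so that their marking is the sum of a rarely changing background and at most $n$ further tokens. Finally we omit loops and put the remaining tokens back.

Histories, cargo, and the disposal of superfluous tokens at the last opportunity come from \cite{RWE20}. Letting one token wait in a place to serve all later observations is the idea of the Pruning Lemma of \cite{ERW19}, and a similar device is used for broadcast networks in \cite{BBM19}. The main new ingredient is Lemma \ref{lm:background}.

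\paragraph{Histories.}
The \emph{history} $H$ of the fixed sequence is a forest whose nodes are labeled by places and arranged in \emph{levels} $0,\dots,h$. The nodes of level $i$ are the tokens of the marking reached after $t_1\cdots t_i$, and the roots are the nodes of level $0$. The edges between levels $i-1$ and $i$ form \emph{step} $i$. One node of level $i-1$ with label $s_i$ is \emph{active}, and the labels of its children form the multiset $D_i$. Every other node of that level is \emph{passive} and has a single child with the same label. Some passive node of level $i-1$ has label $o_i$. We choose one and call its child $v_i$.

\paragraph{Fates, types and deadlines.}
The \emph{fate} of a node is the multiset of labels of its descendants in level $h$, where a node counts as its own descendant. In the BIO case a node is \emph{light} if its fate is empty, and \emph{cargo} otherwise. In the IO case we call all nodes light; here $H$ is a union of disjoint paths and every fate is a single place. In both cases:
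\begin{itemize}
\item[(L1)] The children of a light node are light.
\item[(L2)] If a node has at least two children, then its light children have empty fate.
\end{itemize}
The \emph{type} of a light node is the pair formed by its label and its fate. There are at most $n^2$ types in the IO case and at most $n$ in the BIO case. For a multiset $Z$ of types, $\lab(Z)$ and $\fate(Z)$ denote the sums of the labels and of the fates of its elements.

Let $\last(\alpha)$ be the last level that contains a node of type $\alpha$. If $\last(\alpha)=h$, then $\lab(\alpha)=\fate(\alpha)$. If $\last(\alpha)=i-1<h$, we call step $i$ the \emph{deadline} of $\alpha$. A passive node passes its type on to its child, so a node of type $\alpha$ in level $i-1$ must be the active one. Hence a step is the deadline of at most one type, and the multiset $\ch(\alpha)$ of types of the children of the active node satisfies
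\begin{equation}\label{eq:deadline}
\begin{gathered}
\lab(\alpha)=s_i,\qquad \lab(\ch(\alpha))=D_i,\qquad \fate(\ch(\alpha))=\fate(\alpha),\\
\last(\beta)\ge i\ \text{ for all }\beta\in\ch(\alpha).
\end{gathered}
\end{equation}
Informally, a light token can reach its fate by waiting at all steps other than deadlines.

\paragraph{The skeleton.}
A \emph{leaf} of a set $K$ of nodes is an element of $K$ with no child in $K$. Call $K$ \emph{adequate} if it contains all cargo nodes, is closed under taking parents, and for every step $i$ either $v_i\in K$, or $K$ has a light leaf of the same type as $v_i$ in a level smaller than $i$.

\begin{lemma}[Skeleton Lemma]\label{lm:skeleton}
Some adequate set has at most $L$ leaves.
\end{lemma}
\begin{proof}
The set of all nodes is adequate. Let $K$ be an adequate set that is minimal under inclusion. Its cargo leaves lie in level $h$, so there are $m$ of them in the BIO case and none in the IO case. It suffices to show that its light leaves have different types.

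Suppose that $u\ne u'$ are light leaves of the same type. A level contains at most one of the nodes $v_i$. So we can name the two leaves in such a way that either $u$ has a smaller level than $u'$, or the levels are equal and $u'$ is none of the $v_i$. The set $K\setminus\{u'\}$ contains the cargo, is closed under taking parents, and keeps all other leaves of $K$ as leaves. If the condition for step $i$ relied on $u'$, either as $v_i$ or as an earlier leaf, then $u$ has the type of $v_i$ and a level smaller than $i$. Thus $K\setminus\{u'\}$ is adequate, a contradiction.
\end{proof}

Fix such a set $K$. The \emph{skeleton} $S$ is the forest obtained from $K$ by prolonging each light leaf, of type $\alpha$ say, with a path of new nodes that ends in level $\last(\alpha)$. The new nodes are assigned the label and the fate of $\alpha$. The edges from an active node to its children in $K$ are \emph{firing edges}. All other edges of $S$ are \emph{waiting edges}, and they join nodes with equal labels. The skeleton has three properties.
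\begin{itemize}
\item[(S1)] Step $i$ of $S$ contains a waiting edge between nodes with label $o_i$.
\item[(S2)] $S$ has at most $L$ leaves. Cargo leaves lie in level $h$, and a light leaf of type $\alpha$ lies in level $\last(\alpha)$.
\item[(S3)] $M$ is the sum of the fates of the leaves of $S$ and of the roots of $H$ outside $K$.
\end{itemize}
For (S1), take the edge into $v_i$ if $v_i\in K$. Otherwise a leaf of $K$ with the type $\alpha$ of $v_i$ has been prolonged from a level smaller than $i$ to the level $\last(\alpha)\ge i$. Property (S2) holds by construction. For (S3), note that $M$ is the sum of the fates of all roots. By (L2), the fate of a node of $K$ that is not a leaf is the sum of the fates of its children in $K$.

A step is \emph{moving} if it contains exactly one firing edge, and \emph{branching} if it contains more. Let $b$ be the number of branching steps. We have $b\le L-1$ by (S2), and $b=0$ in the IO case.

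\paragraph{Flows.}
We now forget the identities of the tokens of $S$ and view $S$ as a flow over time, in the sense of Ford and Fulkerson \cite{FF62}. Flows have been applied to IO nets for other purposes in \cite{RW20,WWGS24}.

The network has a vertex $(p,i)$ for each place $p$ and level $i$. In step $i$ it has a \emph{waiting arc} $(p,i-1)\to(p,i)$ for every $p$. If step $i$ is moving, and its firing edge leads to a node with label $q$, there is also a \emph{moving arc} $(s_i,i-1)\to(q,i)$, which may be parallel to a waiting arc.

A node of $S$ with label $p$ in level $i$ is located at $(p,i)$. It is an \emph{entry} if it is a root or the end of a firing edge of a branching step. It is an \emph{exit} if it is a leaf or the active node of a branching step. Let $\mathit{en}(p,i)$ and $\mathit{ex}(p,i)$ count the entries and exits located at $(p,i)$. A \emph{flow} assigns to each arc a natural number such that:
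\begin{itemize}
\item[(F1)] at every vertex, $\mathit{en}$ plus the incoming flow equals $\mathit{ex}$ plus the outgoing flow;
\item[(F2)] in every step $i$, the waiting arc of $o_i$ carries at least one unit;
\item[(F3)] every moving arc carries at most one unit.
\end{itemize}
The \emph{markings} $X_0,\dots,X_h$ of a flow are defined by letting $X_i(p)$ be the common value of the two sides of (F1) at $(p,i)$.

Counting the waiting edges of $S$ and the firing edges of its moving steps gives a flow, where (F2) follows from (S1). Summing (F1) over all vertices shows that there are as many entries as exits, hence at most $L+b$.

\begin{lemma}[Background Lemma]\label{lm:background}
There is a flow whose markings can be written as sums of markings $X_i=B_i+Y_i$, such that $|Y_i|\le n$ for all $i$, and $B_i\ne B_{i-1}$ holds for at most $n(L+b)$ non-branching steps $i$.
\end{lemma}
\begin{proof}
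Choose a flow $f$ that minimizes the total flow on moving arcs. We compare $f$ with the assignment that keeps one token in every place forever. Their difference is the following directed multigraph $G$ on the vertices of the network:
\begin{itemize}
\item a moving arc $e$ contributes $f(e)$ copies of itself;
\item a waiting arc $e$ with $f(e)\ge1$ contributes $f(e)-1$ copies of itself;
\item a waiting arc $e$ with $f(e)=0$ contributes one reversed copy.
\end{itemize}
Reversed copies are \emph{backward} arcs, and the others are \emph{forward} arcs. A \emph{trail} is a directed walk that uses no arc twice.

\smallskip\noindent\emph{Claim. A trail of $G$ from $(p,i)$ to $(p,j)$ with $i<j$ contains no moving arc.}

Suppose it does. Subtract one unit from $f$ for each forward arc of the trail, and add one unit for each backward arc. Then add one unit to the waiting arcs of $p$ in steps $i+1,\dots,j$. This preserves (F1). A moving arc $e$ loses at most $f(e)$ units and gains none. A waiting arc with $f(e)\ge1$ loses at most $f(e)-1$ units, and one with $f(e)=0$ loses none. So the result is nonnegative and satisfies (F2) and (F3). It has less flow on moving arcs than $f$, which is impossible. This proves the claim.

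\smallskip\noindent\emph{Definition of $B_i$.}
Give each vertex one unit of supply for each of its entries, and one more if it lies in level $h$. Give it one unit of demand for each of its exits, and one more if it lies in level $0$. By (F1), supply plus indegree equals demand plus outdegree at every vertex of $G$. At each vertex, match the supply units and incoming arcs bijectively with the demand units and outgoing arcs. This partitions the arcs of $G$ into closed trails and one trail, possibly without arcs, starting at each unit of supply.

The trails that start at entries are \emph{entry trails}. There are at most $L+b$ of them. If an entry trail $\pi$ starts in a level at most $i$ and visits level $i$, let $\pi(i)$ be the place at which it first visits level $i$. Otherwise $\pi(i)$ is undefined. Arcs join adjacent levels, so $\pi(i)$ is defined for an interval of levels that begins with the level of the entry. Let $B_i$ be the multiset of the defined places $\pi(i)$, where $\pi$ ranges over the entry trails, and let $Y_i=X_i-B_i$.

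\smallskip\noindent\emph{$Y_i$ is a marking of size at most $n$.}
We have $B_0=X_0$, so let $i\ge1$. An arc of $G$ in step $i$ is a \emph{record} if it is the arc by which an entry trail that starts below level $i$ first reaches level $i$. Let $\mathit{fw}(p)$ be the number of forward arcs into $(p,i)$, let $\mathit{rec}(p)\le\mathit{fw}(p)$ be the number of records among them, and let $\mathit{bw}(p)\le1$ be the number of backward arcs out of $(p,i)$. Then
\[X_i(p)=\mathit{en}(p,i)+1-\mathit{bw}(p)+\mathit{fw}(p),\qquad B_i(p)=\mathit{en}(p,i)+\mathit{rec}(p),\]
and therefore
\[Y_i(p)=\bigl(1-\mathit{bw}(p)\bigr)+\bigl(\mathit{fw}(p)-\mathit{rec}(p)\bigr)\ge0 .\]
Along any trail, the arcs of step $i$ are alternately forward and backward. A closed trail has equally many of both kinds. On a trail that starts at a supply unit in a level at least $i$, the first of these arcs is backward. A trail that starts at a supply unit below level $i$ is an entry trail, and the first of these arcs is its record. In each case the forward arcs that are not records are at most as many as the backward arcs. Summing over all trails gives $\sum_p(\mathit{fw}(p)-\mathit{rec}(p))\le\sum_p\mathit{bw}(p)$, that is, $|Y_i|\le n$.

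\smallskip\noindent\emph{$B_i$ rarely changes.}
Suppose $\pi(i)=\pi(j)=p$ with $i<j$. The trail $\pi$ reaches level $i$ before level $j$. By the claim, it stays in place $p$ between these two first visits. Hence $\pi(l)=p$ for $i\le l\le j$. As $i$ grows, $\pi(i)$ therefore changes its value at most $n-1$ times, and it ceases to be defined at most once. It starts to be defined in level $0$ or at a branching step. So each entry trail causes a change of $B_i$ in at most $n$ non-branching steps.
\end{proof}

\paragraph{From flows back to firing sequences.}
Fix the flow of Lemma \ref{lm:background}. A \emph{selection} is a set of steps that contains all deadlines, and such that $X_i=X_j$ whenever $i+1,\dots,j$ is a maximal run of consecutive steps outside the set.

\begin{lemma}[Replay Lemma]\label{lm:replay}
For every selection of $r$ steps there is a firing sequence from $M'$ to $M$ of accelerated length at most $r$. In the BIO case it only visits markings of size at most $(m'+rd)\,d^{\,n}$.
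\end{lemma}
\begin{proof}
We first describe one step $i$ of the flow. Let $U_i(p)$ be the flow on the waiting arc of $p$. Put $\kappa_i=1$ if the step is branching or has a moving arc with flow $1$, and $\kappa_i=0$ otherwise. Let $R_i$ be the multiset of types of the leaves of $S$ in level $i-1$. By (S2) these leaves are light, and $R_i$ is empty unless $i$ is a deadline. If $\kappa_i=1$, let $E_i$ be the multiset of types of those children of the active node that are not in $K$. Otherwise let $E_i=\emptyset$. Every $\beta\in E_i$ has $\last(\beta)\ge i$, and its fate is empty by (L2). Conditions (F1) and (F2) give
\begin{equation}\label{eq:step}
X_{i-1}=U_i+\kappa_i s_i+\lab(R_i),\qquad X_i+\lab(E_i)=U_i+\kappa_iD_i,\qquad U_i\ge o_i .
\end{equation}

We build the firing sequence from left to right, and keep a multiset $Z$ of types that describes the tokens outside the flow. The invariant for level $i$ is:
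\begin{itemize}
\item[(I1)] the current marking is $X_i+\lab(Z)$;
\item[(I2)] $\last(\beta)\ge i$ for all $\beta\in Z$;
\item[(I3)] $\fate(Z)$ is the sum of the fates of the roots of $H$ outside $K$ and of the leaves of $S$ in levels smaller than $i$.
\end{itemize}
For level $0$ we start in $M'$ and let $Z$ consist of the types of the roots outside $K$.

If the invariant holds for level $i$ and $i+1,\dots,j$ is a maximal run of unselected steps, then it also holds for level $j$. Indeed, $X_i=X_j$ and none of these steps is a deadline.

Now let step $i$ be selected, and let the invariant hold for level $i-1$. If $i$ is the deadline of $\alpha$, write $Z+R_i=Z'+g\,\alpha$ with $\alpha\notin Z'$, and put $Z''=Z'+g\,\ch(\alpha)+E_i$. If $i$ is not a deadline, put $g=0$, $Z'=Z$ and $Z''=Z'+E_i$. By \eqref{eq:deadline} and \eqref{eq:step}, the current marking is $U_i+\lab(Z')+(\kappa_i+g)s_i$. By \eqref{eq:block} we can fire $t_i^{\kappa_i+g}$, and this leads to
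\[U_i+\lab(Z')+(\kappa_i+g)D_i=X_i+\lab(Z'').\]
No type in $Z'$ has deadline $i$, so $Z''$ satisfies (I2) for level $i$. Moreover $\fate(Z'')=\fate(Z)+\fate(R_i)$, which gives (I3). We continue with $Z''$ in place of $Z$.

In level $h$, (I2) implies $\lab(Z)=\fate(Z)$. The marking $X_h$ is the sum of the labels of the leaves of $S$ in level $h$, and these labels equal their fates. By (I1), (I3) and (S3), the marking we have reached is $M$.

It remains to bound the markings in the BIO case. A selected step that is not a deadline consists of at most one firing, and increases the size by at most $d$. If $i$ is the deadline of $\alpha=(s_i,\emptyset)$, then $s_i\notin D_i$, since otherwise level $i$ would contain a node of type $\alpha$. Hence $|D_i|\le d$. The block $t_i^{\kappa_i+g}$ replaces some of the tokens present at its start by at most $d$ tokens each, so it multiplies the size by at most $d$ at any point. There are at most $n$ deadlines, and the bound follows.
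\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:io} and \ref{thm:bio}]
Call step $i$ \emph{special} if it is branching, is a deadline, or satisfies $B_i\ne B_{i-1}$. By Lemma \ref{lm:background}, the number of special steps in the BIO case is at most
\[b+n+n(L+b)\le(L-1)+n+n(2L-1)=(2n+1)L-1 .\]
In the IO case it is at most $L+nL\le(2n+1)L-1$. So the special steps divide the levels into at most $(2n+1)L$ intervals, which we call phases.

If step $i$ is not special, there is no exit in level $i-1$ and no entry in level $i$, and so $|X_{i-1}|=|X_i|$. Within a phase, both $B_i$ and $|Y_i|\le n$ are therefore constant, and $X_i$ takes at most $Q=\binom{2n-1}{n}=\frac12\binom{2n}{n}$ values.

Select all special steps. In each phase, start at its first level $i$ and find the last level $j$ of the phase with $X_j=X_i$. Omit the steps $i+1,\dots,j$. If the phase does not end at $j$, select step $j+1$ and repeat from level $j+1$. This selects at most $Q-1$ steps inside each phase. Using $\binom{2n}{n}\le4^n/\sqrt{3n+1}$, we obtain a selection of size
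\[r\le(2n+1)L\,Q\le\frac{n+\frac12}{\sqrt{3n+1}}\,L\,4^n\le\sqrt n\,L\,4^n .\]
Both theorems now follow from Lemma \ref{lm:replay}.
\end{proof}

\section{Lower bound for IO nets}
\label{sec:lower-io}

To get beyond $2^n$, a net has to store information in the numbers of tokens. The obstacle is that an IO net can permit tokens to move but cannot force them to, and it cannot test that a place is empty. We design a counter for which every deviation from the intended behavior either blocks the net or increases the value read next. Counting down then admits no shortcut.

Fix $k\ge2$. The counter uses $k^2$ tokens, and the net has $k^2+O(k)$ places.

\paragraph{Memory, channels and signals.}
The \emph{memory} consists of $W=k^2+5k$ places $[\rho,\gamma]$, where $\rho\in\Z_{k+5}$ and $0\le\gamma<k$. For $e\in\{1,2\}$, \emph{channel} $e$ consists of a place $\mathit{hub}^e$ and places $\mathit{in}^e_\gamma,\mathit{out}^e_\gamma$ for $0\le\gamma<k$. These are the \emph{data places}; Section \ref{sec:lower-bio} adds two more. A \emph{rule} $p\mapsto D$ replaces a token in the data place $p$ by the multiset $D$ of data places. A \emph{signal} is a set of rules. We use the following $O(k)$ signals:
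\[
\begin{array}{ll}
\cmd{load}_e(\rho)=\{[\rho,\gamma]\mapsto\mathit{in}^e_\gamma\mid 0\le\gamma<k\},\quad&
\cmd{gather}_e(\gamma)=\{\mathit{in}^e_\gamma\mapsto\mathit{hub}^e\},\\[3pt]
\cmd{spread}_e(\gamma)=\{\mathit{hub}^e\mapsto\mathit{out}^e_\gamma\},&
\cmd{store}_e(\rho)=\{\mathit{out}^e_\gamma\mapsto[\rho,\gamma]\mid 0\le\gamma<k\}.
\end{array}
\]

\paragraph{Programs.}
A \emph{program} is a fixed nondeterministic algorithm that receives $k$ as input and uses $O(\log k)$ bits of storage. It acts on a marking of the data places through three commands.
\begin{itemize}
\item It can \emph{issue} one of $O(k)$ numbered signals. The rules of that signal are then applied any finite number of times, possibly never. The program has no control over this choice.
\item It can \emph{check} a memory place. The execution blocks unless that place holds a token.
\item It can \emph{put} a new token into one of at most three designated data places.
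\end{itemize}

\begin{lemma}[Controller Lemma]\label{lm:controller}
For every program and every $k$ there is a BIO net, consisting of the data places and $O(k)$ control places, with the following properties. There are sets $C_{\mathrm{init}},C_{\mathrm{halt}}$ of control places such that the firing sequences from $C_{\mathrm{init}}+X$ to $C_{\mathrm{halt}}+X'$ simulate exactly the halting executions that turn the data marking $X$ into $X'$. Checks of different places are simulated by different transitions. Apart from the transitions that simulate rules, every transition has one destination, or two if it simulates a put command.
\end{lemma}
\begin{proof}
Implement the program by a nondeterministic one-tape Turing machine that does not depend on $k$. It starts with $k$ in unary and uses $O(k)$ cells, numbered from $0$. Before halting it erases the tape and returns to cell $0$, so its halting configuration is unique.

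We use the simulation of \cite{ERW19}, in the form given in \cite{JV22}. For each cell $i$ there are \emph{cell places} $(i,a)$ for the tape symbols $a$, and \emph{head places} $(q,i)$ and $(\delta,i)$ for the states $q$ and instructions $\delta$. A configuration is represented by one token per cell and one head token. An instruction $\delta$ that reads $a$ in state $q$, writes $a'$, moves by $\mu$ and enters $q'$ becomes
\[(q,i)\trans{(i,a)}(\delta,i),\qquad(i,a)\trans{(\delta,i)}(i,a'),\qquad(\delta,i)\trans{(i,a')}(q',i+\mu),\]
where the middle transition is left out if $a=a'$. These transitions can only fire in the order shown. The sets $C_{\mathrm{init}}$ and $C_{\mathrm{halt}}$ represent the initial and the halting configuration.

The commands use states and instructions reserved for them. To issue signal number $i$, the machine goes to cell $i$ and passes through a state $q_{\mathrm{sig}}$. Each rule $p\mapsto D$ of that signal becomes the transition $p\trans{(q_{\mathrm{sig}},i)}D$.

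To check $[\rho,\gamma]$, the machine flags cell $\gamma$, goes to cell $\rho$, and enters a state $q_{\mathrm{ask}}$ that has no instructions. The net has a transition $(q_{\mathrm{ask}},\rho')\trans{[\rho',\gamma']}(q_{\mathrm{ans}},\gamma')$ for every memory place $[\rho',\gamma']$. In state $q_{\mathrm{ans}}$ the machine removes the flag and continues if it scans the flagged cell, and blocks otherwise.

To put a token into $p$, the machine executes an instruction whose last transition has $p$ as a second destination.
\end{proof}

\paragraph{Code words and sweeps.}
The program addresses the memory by \emph{positions} $0,\dots,W-1$. Position $a$ has row $\row(a)=\lfloor a/k\rfloor$ and column $\col(a)=a\bmod k$. It denotes the place $[\row(a)-\omega,\col(a)]$, where $\omega\in\Z_{k+5}$ is an offset kept by the program, initially $0$. The procedure $\cmd{transfer}_e(a,a')$ issues the four signals
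\[\cmd{load}_e(\row(a)-\omega),\quad\cmd{gather}_e(\col(a)),\quad\cmd{spread}_e(\col(a')),\quad\cmd{store}_e(\row(a')-\omega)\]
in this order. Among other behaviors, it allows one token to travel from $a$ to $a'$ while all others stay where they are.

A \emph{code word} is a nondecreasing sequence of integers $x=(x_j)_{0\le j<k^2}$ with $j\le x_j<j+k$. Let $A$ be the set of code words. The memory \emph{stores} $x$ if the $k^2$ tokens lie at the positions $x_j+3k$, counted with multiplicity. For $x,y\in A$, the procedure $\cmd{sweep}(x,y)$ is:
\begin{quote}
\textbf{for} $j=0,\dots,k^2-1$ \textbf{do}\\
\hspace*{2em}$\cmd{transfer}_1(x_j+3k,\ j+2k)$;\\
\hspace*{2em}check position $j+2k$;\\
\hspace*{2em}$\cmd{transfer}_2(j+2k,\ y_j)$\\
\textbf{end for};\\
$\omega:=\omega+3$.
\end{quote}
The last line adds $3k$, modulo $W$, to the position of every memory place. If the memory stores $x$, the sweep has an \emph{intended} execution, in which iteration $j$ moves one token from $x_j+3k$ via $j+2k$ to $y_j$. Afterwards the memory stores $y$. There is also an intended execution with this result if all $k^2$ tokens start in $\mathit{hub}^1$. The next lemma covers all executions, intended or not.

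\begin{lemma}[Sweep Lemma]\label{lm:sweep}
Suppose that memory and channels together hold exactly $k^2$ tokens, and that $\cmd{sweep}(x,y)$ and then $\cmd{sweep}(x',y')$ are executed without blocking. Then $x'_j\ge y_j$ for all $j$.
\end{lemma}
\begin{proof}
Give the tokens identities. We first consider a single completed execution of $\cmd{sweep}(x,y)$, with positions taken before the update of $\omega$. Put $a_j=x_j+3k$ and $\rho_j=\row(j+2k)$. The sequences $a_j$, $\rho_j$ and $y_j$ are nondecreasing, and
\[\row(y_j)<\rho_j<\row(a_j).\]
From iteration $j$ on, channel $1$ only loads from rows greater than $\rho_j$, and no row smaller than $\rho_j$ is loaded or checked.

A token that leaves channel $2$ in iteration $j$ lands in a row smaller than $\rho_j$ and stays there. So once a token is in channel $2$, it takes part in no later check of this sweep and does not enter channel $1$.

Let $\theta_j$ be a token at position $j+2k$ at the time of check $j$. Afterwards $\theta_j$ cannot be loaded into channel $1$ from there, so it either stays or enters channel $2$. In neither case does it serve a later check. Hence the tokens $\theta_j$ are distinct, and so they are all the tokens. We claim:
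\begin{itemize}
\item[(i)] At the start, $\theta_j$ is not in channel $2$. If it is in the memory, its position is at most $a_j$.
\item[(ii)] At the end, $\theta_j$ is not in channel $1$. If it is in the memory, its position is at least $y_j$ and less than $k^2+2k$.
\end{itemize}
The statements about channels have just been shown.

For (i), let $\theta_j$ start at position $a$. If it does not move before check $j$, then $a=j+2k\le a_j$. Otherwise its first two moves are by $\cmd{load}_1$ in an iteration $i$ and by $\cmd{gather}_1$ in an iteration $i'$, where $i\le i'\le j$. Then $\row(a)=\row(a_i)\le\row(a_{i'})$ and $\col(a)=\col(a_{i'})$. Thus $a\le a_{i'}\le a_j$.

For (ii), let $\theta_j$ end at position $a$. If it does not move after check $j$, then $a=j+2k$, which is in the required range. Otherwise its last two moves are by $\cmd{spread}_2$ in an iteration $i$ and by $\cmd{store}_2$ in an iteration $i'$, where $j\le i\le i'$. Then $\col(a)=\col(y_i)$ and $\row(a)=\row(y_{i'})\ge\row(y_i)$. Thus $a\ge y_i\ge y_j$. Also $\row(a)<\rho_{i'}$, so $a<k^2+2k$.

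Now consider the moment between the two sweeps. By (ii) for the first and (i) for the second, all tokens are in the memory. Let $p_0\le\dots\le p_{k^2-1}$ be their positions before the update of $\omega$. By (ii), at least $k^2-j$ of them are at least $y_j$, so $p_j\ge y_j$. Since $p_j+3k<W$, the positions after the update are the numbers $p_j+3k$. By (i), at least $j+1$ of these are at most $x'_j+3k$, so $p_j\le x'_j$.
\end{proof}

\paragraph{The counter.}
Order $A$ by declaring $x\prec y$ if $x_j<y_j$ at the largest index $j$ where the words differ. This total order extends the componentwise order. Its least and greatest elements are given by $x^{\min}_j=j$ and $x^{\max}_j=j+k-1$. For $x\ne x^{\min}$, let $i$ be the least index with $x_i>i$, and put
\begin{equation}\label{eq:pred}
x^-_j=\min\{j+k-1,\ x_i-1\}\ \text{ for }j\le i,\qquad x^-_j=x_j\ \text{ for }j>i .
\end{equation}
Then $x^-$ is a code word with $x^-_i=x_i-1$, and it is the immediate predecessor of $x$. To see this, let $z\prec x$. The largest index where $z$ and $x$ differ is at least $i$. If it exceeds $i$, then $z\prec x^-$. If it equals $i$, then $z_j\le x^-_j$ for all $j$.

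A \emph{round} executes $\cmd{sweep}(x^{\min},x^{\max})$. It then repeatedly guesses a code word $x\ne x^{\min}$ and executes $\cmd{sweep}(x,x^-)$, and it ends after the first such sweep with $x^-=x^{\min}$. A round needs only $O(\log k)$ bits, because $x$ is never held in full. The program guesses $i$ and $x_i$ before the sweep, guesses each $x_j$ with $j>i$ in iteration $j$ subject to $\max\{j,x_{j-1}\}\le x_j<j+k$, and computes $x^-_j$ from \eqref{eq:pred}.

\begin{lemma}[Counter Lemma]\label{lm:counter}
Suppose that memory and channels together hold exactly $k^2$ tokens.
\begin{itemize}
\item[(a)] If all tokens are in $\mathit{hub}^1$, or the memory stores $x^{\min}$, then a round can be completed so that the memory stores $x^{\min}$ afterwards.
\item[(b)] Every completed round contains at least $|A|$ sweeps.
\item[(c)] $|A|=\Omega(4^{k^2}/k^3)$.
\end{itemize}
\end{lemma}
\begin{proof}
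(a) Use intended executions, and always guess the word that is stored.

(b) Look at the second arguments of the sweeps. The first is $x^{\max}$ and the last is $x^{\min}$. If one of them is $y\ne x^{\min}$, then the next guess satisfies $x\succeq y$ by Lemma \ref{lm:sweep}, and so the next second argument satisfies $x^-\succeq y^-$. Hence a sweep descends by at most one element of $(A,\prec)$.

(c) Consider the walks of length $2k^2$ from $0$ to $0$ on the path graph with vertices $0,\dots,k$. Given such a walk, let $x_j+1$ be the number of up steps before its $(j+1)$-th down step. That down step starts at the vertex $x_j+1-j\in\{1,\dots,k\}$. So $x$ is a code word, and it determines the walk. The number of these walks is classical (see \cite{BKR72}). With $\varphi=\pi/(k+2)$, the adjacency matrix of the path has the eigenvalues $2\cos(i\varphi)$ for $1\le i\le k+1$, with unit eigenvectors whose first entries are $\sqrt{2/(k+2)}\,\sin(i\varphi)$. Therefore
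\[|A|\ge\frac{2}{k+2}\sum_{i=1}^{k+1}\sin^2(i\varphi)\,\bigl(2\cos(i\varphi)\bigr)^{2k^2}\ge\frac{2\sin^2\varphi}{k+2}\;4^{k^2}(\cos\varphi)^{2k^2}.\]
The last factor tends to $e^{-\pi^2}$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(a)]
Apply Lemma \ref{lm:controller} to the program that executes one round and halts. The result is an IO net with at most $k^2+Ck$ places, for an absolute constant $C$. Choose the largest $k$ with $k^2+Ck\le n$, so that $k^2\ge n-O(\sqrt n)$, and add isolated places to get exactly $n$.

Let $M'=C_{\mathrm{init}}+k^2\,\mathit{hub}^1$, which has size at most $n$. Let $M$ be the marking in which the execution of Lemma \ref{lm:counter}(a) halts. Every firing sequence from $M'$ to $M$ simulates a completed round, and hence at least $|A|$ sweeps. Each sweep checks different places, so a new block of transitions begins inside it. The accelerated length is thus at least $|A|\ge4^{n-O(\sqrt n)}$.
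\end{proof}

\section{Lower bound for BIO nets}
\label{sec:lower-bio}

With branching we can require one round for each token of the target marking. We also let every sweep produce a waste token, which can only be removed after it has been multiplied by $d$ once for each memory place. The multiplication under alternating control is borrowed from the example of Hopcroft and Pansiot \cite{HP79}.

\begin{proof}[Proof of Theorem \ref{thm:lower}(b)]
Add two data places, $\mathit{res}$ for the result and $z_0$ for the waste, and list the memory places as $z_1,\dots,z_W$. Let rule number $i$ be $z_i\mapsto d\,z_{i+1}$ for $0\le i<W$, and let rule number $W$ be $z_W\mapsto\emptyset$. The rules with even numbers form a signal $\cmd{even}$, and the others a signal $\cmd{odd}$. Consider the following program.
\begin{enumerate}
\item Put $k^2$ tokens into $\mathit{hub}^1$, one at a time.
\item Execute a nondeterministically chosen positive number of rounds. Put a token into $z_0$ after every sweep, and a token into $\mathit{res}$ between any two consecutive rounds.
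\item Issue the signals $\cmd{even},\cmd{odd},\cmd{even},\dots$, exactly $W+1$ of them, and halt.
\end{enumerate}
The number of rounds is not stored; after each round the program guesses whether to go on.

Take the net of Lemma \ref{lm:controller}, and extend it so that it creates and removes its own control tokens. Write $C_{\mathrm{init}}=\{c_1,\dots,c_r\}$, where $c_r$ is the head place. Add places $g_1,\dots,g_r$ and the transitions
\[g_i\trans{\mathit{res}}\multiset{c_i,g_{i+1}}\quad(i<r),\qquad g_r\trans{\mathit{res}}c_r .\]
Let $\mathit{halt}$ be the head place of $C_{\mathrm{halt}}$. Add $p\trans{\mathit{halt}}\emptyset$ for every cell place $p$, and add $\mathit{halt}\trans{\mathit{res}}\emptyset$. This BIO net has degree $d$. It has $k^2+O(k)$ places, with a constant that does not depend on $d$. Choose $k$ and add isolated places as in part (a). Put
\[M'=g_1+\mathit{res}+(m'-2)\,z_0,\qquad M=m\cdot\mathit{res}.\]

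The marking $M$ is reachable from $M'$. Create the control tokens, and run the program with $m$ rounds as in Lemma \ref{lm:counter}(a). In stage 3, empty the place $z_i$ during the $(i+1)$-th signal. Then remove the cell tokens, and finally the head token.

Conversely, consider any firing sequence from $M'$ to $M$. The head token is created after all cell tokens, and no control token can be removed until $\mathit{halt}$ is marked. So the sequence simulates a halting execution of the program. No transition decreases the number of tokens in $\mathit{res}$, so this execution has exactly $m$ rounds. By Lemma \ref{lm:counter}(b) it has at least $m|A|$ sweeps, and its accelerated length is at least $m|A|$.

When stage 3 begins, $z_0$ holds at least $m'-2+m|A|\ge m'+m(|A|-2)$ tokens. During one signal a token can advance by at most one place along $z_0,\dots,z_W$, or vanish if it was already in $z_W$. There are only $W+1$ signals, and $M$ leaves all these places empty. So the tokens of $z_0$ and all their descendants must be rewritten at every signal. Just before the last signal, $z_W$ therefore holds at least
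\[\bigl(m'+m(|A|-2)\bigr)\,d^{\,W}\]
tokens. Since $W\ge k^2\ge n-O(\sqrt n)$, Lemma \ref{lm:counter}(c) gives $|A|-2\ge4^\nu$ and $W\ge\nu$ for suitable constants $c$ and $n_0$.
\end{proof}

\section{Conclusion}

The accelerated length needed to reach a marking with $m\ge1$ tokens in a BIO net with $n$ places is $m\cdot(4+o(1))^n$ in the worst case, and for IO nets it is $(4+o(1))^n$. In terms of accelerated length, the creation and destruction of tokens thus cost a factor linear in the target and leave the exponential rate unchanged.

We have not determined the lower-order term. A factor $2^{O(\sqrt n)}$ separates our upper and lower bounds on the length, and a factor $d^{\,O(\sqrt n)}$ separates those on the intermediate markings. Our construction spends $\Theta(\sqrt n)$ places on addressing the memory and on separating the rows being read from the rows being written. It remains open whether some IO nets need accelerated length $4^n/n^{O(1)}$.

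\end{document}
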